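\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\title{The weak Lipman-Zariski theorem via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"order proved that a normal complex space is smooth if its tangent sheaf has local bases of commuting vector fields. We give a short elementary proof. It rests on one application of Stokes' theorem and uses no resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

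The Lipman-Zariski problem~\cite{Lip65} asks whether local freeness of the tangent sheaf forces a complex variety to be smooth. J\"order showed that it does when the local generators can be chosen to commute. The purpose of this note is to give a simpler proof of his result.

\begin{thm}[Weak Lipman-Zariski theorem, {\cite[Thm.~1.1]{Joe14}}]\label{thm-main}
Suppose that every point of a normal complex space $X$ has a neighbourhood on which $T_X$ is free with a basis $v_1,\dots,v_n$ satisfying $[v_i,v_j]=0$ for all $i,j$. Then $X$ is a complex manifold.
\end{thm}

Like J\"order, we start from the observation that the $1$-forms dual to the $v_i$ are closed. He goes on to extend them to a resolution of $X$. We only extend them along a single arc.

\begin{prop}[Extension along an arc]\label{prop-arc}
Let $x$ be a singular point of a normal complex space $X$. There is a holomorphic map $\gamma:\Delta\to X$ from the unit disc, with $\gamma(0)=x$ and $\gamma(\Delta\setminus\{0\})\subset X_\sm$, such that for every closed holomorphic $1$-form $\alpha$ on $X_\sm$ the form $\gamma^*\alpha$ extends holomorphically to $\Delta$.
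\end{prop}

The idea is that a curve through $x$ can be moved off the singular locus, which has codimension at least two. By Stokes' theorem the $L^2$-norm of $\alpha$ on the displaced curve stays bounded as the curve moves back. So $\alpha$ is square integrable on the original curve and cannot have a pole there. The codimension matters: on the cuspidal curve $t\mapsto(t^2,t^3)$, the form $dt/t$ has a pole along every arc through the cusp.

\begin{notation}
We write $X_\sm$ and $X_\sing$ for the smooth and the singular locus of $X$. Vector fields are sections of $T_X=(\Omega^1_X)^*$ and act on $\sO_X$ as derivations. The open unit disc is $\Delta$, the punctured disc is $\Delta^*$, and $\lambda$ is Lebesgue measure on $\bC$.
\end{notation}

\subsection*{Previous results}
As noted in~\cite{Joe14}, for isolated singularities the theorem is a consequence of work of Oeljeklaus and Richthofer~\cite[Cor.~2]{OR88}. The only earlier proof of the general case that we know is J\"order's. It depends on his extension theorem for closed $1$-forms~\cite[Prop.~1.2]{Joe14}, which is stronger than Proposition~\ref{prop-arc} and which we neither use nor reprove. Its proof takes the surface case from van Straten and Steenbrink~\cite[Cor.~(1.4)]{SvS85}. It also needs projective resolutions, Grauert's direct image theorem, an induction over hyperplane sections, a reduction to transversal slices and the negativity lemma. None of this is needed below. Besides the theorems of Sard, Stokes and Fatou, we use only the basic local theory of complex spaces, and all dimensions and singular loci are treated at once.

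Several ideas in our proof have precedents. Deducing smoothness from the extension of $1$-forms goes back to~\cite[(1.6)]{SvS85}; see also~\cite{GK14,SKS20,KS21}. Our last step is a one-variable version of that argument. Testing extendability by square integrability on curves is due to Griffiths~\cite[\S IIa]{Gri76}. The bound in Lemma~\ref{lem-stokes} is in the spirit of removable singularity theorems for closed positive currents~\cite{Har74}.

A counterexample to the unrestricted Lipman-Zariski conjecture has recently been announced~\cite{OAI26}; see~\cite{Cor26} for a discussion. If it is correct, the commutativity assumption cannot be dropped.

\section{Extension of closed $1$-forms along an arc}

Let $x\in X$ be as in Proposition~\ref{prop-arc} and put $n=\dim_xX$. Since $X$ is normal, the germ $(X,x)$ is irreducible and $X_\sing$ has codimension at least two. In particular $n\geq2$. We are free to replace $X$ by a neighbourhood of $x$.

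\begin{notation}\label{not-cover}
By the local parametrization theorem~\cite[Ch.~III, Sect.~A]{GR65}, after shrinking $X$ there are a finite (that is, proper with finite fibres) holomorphic map $\pi:X\to U$ onto a connected neighbourhood of $0\in\bC^n$, with $\pi^{-1}(0)=\{x\}$, and a holomorphic function $\delta\not\equiv0$ on $U$, such that $\pi$ is a locally biholomorphic covering over $\{\delta\neq0\}$.

Choose linear coordinates $(s,w)\in\bC^{n-1}\times\bC$ such that $\delta(0,w)$ does not vanish identically near $w=0$. After rescaling $w$ and shrinking $U$, we may assume that $U=P\times\{|w|<2\}$ for a ball $P$ centred at $0$, and that
\begin{equation}\label{eq-delta}
\delta\text{ has no zeros on }\{0\}\times\Delta^*\text{ or on }P\times\partial\Delta .
\end{equation}
We write $\pi=(f,w)$, where $f:X\to P$.
\end{notation}

We first choose a direction in which to move the curve $f^{-1}(0)$.

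\begin{lem}\label{lem-segment}
There is a point $b\in P\setminus\{0\}$ such that, for all $0<\tau\leq1$, the space $X$ is smooth and $f$ is a submersion at every point of
\[
C_\tau:=\pi^{-1}\bigl(\{\tau b\}\times\overline{\Delta}\bigr).
\]
\end{lem}

\begin{proof}
Let $Z$ be the set of points of $\pi^{-1}(P\times\Delta)$ at which $X$ is singular or $f$ is not a submersion. It is analytic, being the union of the singular locus and the locus where $\Omega^1_{X/P}$ has fibre dimension at least two. Since $\delta\circ\pi$ vanishes on $Z$, condition~\eqref{eq-delta} shows that $f:Z\to P$ is finite. Hence $f(Z)\subset P$ is analytic. It has measure zero, by Sard's theorem on $X_\sm$ and because $\dim X_\sing\leq n-2<\dim P$. So some complex line through $0$ meets $f(Z)$ in a closed discrete subset of $P$. Any sufficiently small $b\neq0$ on this line will do.
\end{proof}

\begin{lem}\label{lem-stokes}
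Let $\alpha$ be a closed holomorphic $1$-form on $X_\sm$ and put $\eta=\frac{\sqrt{-1}}{2}\,\alpha\wedge\overline{\alpha}$. Then $\eta$ has finite integral over the smooth curve $C^*:=\pi^{-1}(\{0\}\times\Delta^*)\subset X_\sm$.
\end{lem}

\begin{proof}
For $0<\varepsilon<1$ consider the compact set $M_\varepsilon=\bigcup_{\varepsilon\leq\tau\leq1}C_\tau\subset X_\sm$. The map $f$ is a submersion along $M_\varepsilon$, and $\pi$ is locally biholomorphic where $|w|=1$. Thus $M_\varepsilon$ is a real $3$-manifold with corners, oriented by $\tau$ and the complex orientation of the curves $C_\tau$. Its boundary consists of $C_1$, of $C_\varepsilon$ with the opposite orientation, and of a part of
\[
S:=\pi^{-1}\bigl(\{\tau b:0\leq\tau\leq1\}\times\partial\Delta\bigr).
\]
By~\eqref{eq-delta}, the set $S$ is a finite covering of a closed cylinder. It is a compact surface with boundary, contained in $X_\sm$ and independent of $\varepsilon$. Since $d\eta=0$, Stokes' theorem gives
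\begin{equation}\label{eq-bound}
\int_{C_\varepsilon}\eta\;\leq\;\int_{C_1}\eta+\int_S|\eta|\;=:\;K\;<\;\infty .
\end{equation}

It remains to let $\varepsilon$ tend to $0$. Over $\{\delta\neq0\}$ the field $\partial/\partial w$ lifts to a vector field $\partial_w$ on the covering, and
\[
\rho(s,w):=\sum_{p\in\pi^{-1}(s,w)}|\alpha(\partial_w)(p)|^2
\]
is a continuous non-negative function on $\{\delta\neq0\}$. For fixed $s$ it is defined at all but finitely many $w\in\Delta$. On each local sheet of a fibre of $f$ we have $\eta=|\alpha(\partial_w)|^2\,d\lambda(w)$. By~\eqref{eq-delta}, $\rho(\varepsilon b,w)\to\rho(0,w)$ for all $w\in\Delta^*$. Fatou's lemma and~\eqref{eq-bound} now yield
\[
\int_{C^*}\eta=\int_{\Delta^*}\rho(0,w)\,d\lambda
\leq\liminf_{\varepsilon\to0}\int_{\Delta}\rho(\varepsilon b,w)\,d\lambda
=\liminf_{\varepsilon\to0}\int_{C_\varepsilon}\eta\leq K.\qedhere
\]
\end{proof}

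\begin{proof}[Proof of Proposition~\ref{prop-arc}]
Choose a connected component of $C^*$. It is a finite unbranched covering of $\Delta^*$, so it has a biholomorphic parametrization $\gamma$ by $\Delta^*$ with $\pi(\gamma(t))=(0,t^m)$ for some $m\geq1$. As $\pi$ is proper and $\pi^{-1}(0)=\{x\}$, we have $\gamma(t)\to x$ for $t\to0$. By Riemann's removable singularity theorem, setting $\gamma(0)=x$ gives a holomorphic map $\Delta\to X$.

Given a closed holomorphic $1$-form $\alpha$ on $X_\sm$, write $\gamma^*\alpha=a(t)\,dt$ with $a(t)=\sum_{k\in\mathbb{Z}}c_kt^k$. By Lemma~\ref{lem-stokes},
\[
2\pi\sum_{k\in\mathbb{Z}}\int_0^1|c_k|^2r^{2k+1}\,dr=\int_{\Delta^*}|a|^2\,d\lambda\leq\int_{C^*}\eta<\infty .
\]
Hence $c_k=0$ for all $k<0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

Suppose that $X$ has a singular point $x$, and let $I\subset\sO_{X,x}$ be the ideal of germs vanishing on $X_\sing$. Shrink $X$ so that $v_1,\dots,v_n$ is a commuting basis of $T_X$ on all of $X$.

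We use the classical fact that $v(I)\subset I$ for every vector field $v$; compare~\cite{Ros63,Sei67}. To recall the reason, embed a neighbourhood of $x$ in $\bC^N$ and lift $v$ to an ambient vector field $V$. Then $V$ preserves the ideal of $X$. Its local flow $\varphi_t$ therefore preserves $X$, because $h(\varphi_t(p))=\sum_k(V^kh)(p)\,t^k/k!=0$ for $h$ in that ideal and $p\in X$. So $\varphi_t$ restricts to local isomorphisms of $X$, and these preserve $X_\sing$. For $g\in I$ it follows that $v(g)=\frac{d}{dt}\big|_{t=0}\,g\circ\varphi_t$ vanishes on $X_\sing$.

Let $\alpha_1,\dots,\alpha_n$ be the holomorphic $1$-forms on $X_\sm$ dual to $v_1,\dots,v_n$. They are closed, since the functions $\alpha_i(v_j)$ are constant and thus
\[
d\alpha_i(v_j,v_k)=v_j\bigl(\alpha_i(v_k)\bigr)-v_k\bigl(\alpha_i(v_j)\bigr)-\alpha_i([v_j,v_k])=0 .
\]
For the arc $\gamma$ of Proposition~\ref{prop-arc} we therefore have $\gamma^*\alpha_i=a_i(t)\,dt$ with $a_i$ holomorphic on $\Delta$. Every $g\in\sO_{X,x}$ satisfies $dg=\sum_iv_i(g)\,\alpha_i$ on the smooth locus. Pulling back by $\gamma$ gives
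\[
(g\circ\gamma)'=\sum_{i=1}^n a_i\cdot\bigl(v_i(g)\circ\gamma\bigr).
\]
Choose $g\in I$ such that the vanishing order $\mu$ of $g\circ\gamma$ at $0$ is minimal. Then $\mu\geq1$ because $\gamma(0)\in X_\sing$, and $\mu<\infty$ because $\gamma(\Delta^*)$ avoids $X_\sing$. The left-hand side vanishes to order exactly $\mu-1$. The right-hand side vanishes to order at least $\mu$, since $v_i(g)\in I$. This contradiction shows that $X$ is smooth. \qed

\begin{thebibliography}{SKS20}

\bibitem[Cor26]{Cor26}
{\sc M.~Corr\^ea}: \emph{Foliations and free tangent sheaves}, arXiv:2611.41117 (2026).

\bibitem[GK14]{GK14}
{\sc P.~Graf and S.~J. Kov\'acs}: \emph{An optimal extension theorem for $1$-forms and the Lipman-Zariski conjecture}, Doc. Math. \textbf{19} (2014), 815--830.

\bibitem[Gri76]{Gri76}
{\sc P.~A. Griffiths}: \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976), 321--390.

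\bibitem[GR65]{GR65}
{\sc R.~C. Gunning and H.~Rossi}: \emph{Analytic functions of several complex variables}, Prentice-Hall, Englewood Cliffs, NJ, 1965.

\bibitem[Har74]{Har74}
{\sc R.~Harvey}: \emph{Removable singularities for positive currents}, Amer. J. Math. \textbf{96} (1974), 67--78.

\bibitem[J\"or14]{Joe14}
{\sc C.~J\"order}: \emph{A weak version of the Lipman-Zariski conjecture}, Math. Z. \textbf{278} (2014), 893--899; arXiv:1311.5141.

\bibitem[KS21]{KS21}
{\sc S.~Kebekus and C.~Schnell}: \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[Lip65]{Lip65}
{\sc J.~Lipman}: \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965), 874--898.

\bibitem[OR88]{OR88}
{\sc K.~Oeljeklaus and W.~Richthofer}: \emph{Linearization of holomorphic vector fields and a characterization of cone singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{58} (1988), 63--87.

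\bibitem[Ope26]{OAI26}
{\sc OpenAI}: \emph{A singular normal affine surface with free tangent sheaf}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Ros63]{Ros63}
{\sc H.~Rossi}: \emph{Vector fields on analytic spaces}, Ann. of Math. (2) \textbf{78} (1963), 455--467.

\bibitem[SKS20]{SKS20}
{\sc H.~Samuelsson Kalm and M.~Sera}: \emph{A smoothness criterion for complex spaces in terms of differential forms}, Math. Scand. \textbf{126} (2020), 221--228.

\bibitem[Sei67]{Sei67}
{\sc A.~Seidenberg}: \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem[SvS85]{SvS85}
{\sc D.~van Straten and J.~Steenbrink}: \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

\end{thebibliography}

\end{document}
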